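\documentclass[envcountsame]{llncs}

\usepackage{amssymb,mathtools,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Zmc}{\mathcal{Z}}
\newcommand{\Gmc}{\mathcal{G}}
\newcommand{\Mmc}{\mathcal{M}}
\newcommand{\Tmc}{\mathcal{T}}
\newcommand{\CTL}{\mathsf{CTL}}
\newcommand{\LTL}{\mathsf{LTL}}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\WMSO}{\mathsf{WMSO}}
\newcommand{\WMSOB}{\mathsf{WMSO\!+\!B}}
\newcommand{\AMSO}{\mathsf{AMSO}}
\newcommand{\WAMSO}{\mathsf{WAMSO}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\All}{\mathsf{A}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\neX}{\mathsf{X}}
\newcommand{\Fut}{\mathsf{F}}
\newcommand{\Glob}{\mathsf{G}}
\newcommand{\Until}{\mathbin{\mathsf{U}}}
\newcommand{\Rel}{\mathbin{\mathsf{R}}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\nop}{\mathsf{skip}}
\newcommand{\load}{\mathsf{load}}
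\newcommand{\down}{{\downarrow}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Satisfiability of CTL${}^*$ with asymptotic constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We add quantifiers over bounds to $\CTL^*$ with integer constraints and show
that satisfiability is decidable exactly for the quantifier prefixes in
$\exists^*\forall^*$. For $\LTL$ we prove undecidability with four quantifiers
and one register. It follows that weak asymptotic monadic second-order logic is
undecidable, which answers a question of Blumensath, Carton and Colcombet, and
that one cannot decide whether an automatic graph has arbitrarily large cliques.
\end{abstract}

\section{Introduction}

Temporal logics with constraints describe systems whose states store data.
Besides using atomic propositions, a formula may compare the contents of
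registers at nearby states by means of the relations of a fixed structure. A
central example is the structure of integers with order, constants and
congruences,
\begin{equation}\label{eq-Z}
\Zmc=(\mathbb{Z},<,=,(=_a)_{a\in\mathbb{Z}},(\equiv_{a,b})_{0\le a<b}).
\end{equation}
Over $\Zmc$, satisfiability for $\LTL$ is $\mathsf{PSPACE}$-complete \cite{DG08}.
For $\CTL^*$, decidability was established by Carapelle, Kartzow and Lohrey
\cite{CKL13}. They observed that solvability of an infinite system of order
constraints in the integers is a matter of boundedness, and passed this question
on to a decidable logic with a bounding quantifier \cite{BT12}. Demri and Quaas
\cite{DQ25} later proved $2\mathsf{EXPTIME}$-completeness for order and constants.

In \cite{CKL13}, boundedness is a tool of the proof. It is also something that
one wants to specify. Consider the sentences
\begin{equation}\label{eq-examples}
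\exists c\;\All\Glob\,|x|\le c,\qquad
\forall c\;\All\Fut\Glob\,|x|>c,\qquad
\forall c\,\exists d\;\All(\Glob\,|x|\le c\to\Glob\,|y|\le d).
\end{equation}
The first says that $x$ fits into a fixed number of bits, the second that $x$
diverges on every run, and the third that a bound on the input $x$ yields a
bound on the output $y$. Mechanisms that bind data values quickly make temporal
logics undecidable \cite{DLN07,DL09}, but the quantifiers in \eqref{eq-examples}
are of a very weak kind. Once negations are moved inwards, an existential
variable serves only as an upper bound and a universal variable only as a lower
bound. Such a quantifier cannot name a value. It merely says ``for all
sufficiently large numbers''. We then speak of \emph{asymptotic constraints}.

This discipline is due to Blumensath, Carton and Colcombet \cite{BCC14}, who
imposed it on monadic second-order logic over infinite words with integer
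weights. The result is asymptotic monadic second-order logic ($\AMSO$). It was
proposed as a tamer relative of $\MSO$ with the bounding quantifier, a logic that
was subsequently shown to be undecidable by Boja\'nczyk, Parys and Toru\'nczyk
\cite{BPT16}. Their proof quantifies over infinite sets and uses them to lower
the numbers in a sequence. Neither is possible in the weak fragment $\WAMSO$ of
$\AMSO$. In \cite{BCC14}, satisfiability for $\WAMSO$ was related to a tiling
problem, called lossy tiling, and decidability was left open. Blumensath,
Colcombet and Parys \cite{BCP16} decided a fragment with three number
quantifiers, two of which may only be used together. To our knowledge, the
general question has remained open.

In this paper we determine which asymptotic constraints can be added to
$\CTL^*$, and we settle the question for $\WAMSO$:
\begin{itemize}
\item For $\CTL^*$ with constraints over $\Zmc$, satisfiability is decidable for
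the prefixes in $\exists^*\forall^*$ and undecidable for every other prefix
(Thm.~\ref{thm-ctl}). The positive half extends the main result of \cite{CKL13}.
\item For $\LTL$, satisfiability is undecidable for the prefix
$\forall\exists\forall\exists$, already with one register that is compared with
nothing but the bounds (Thm.~\ref{thm-ltl}).
\item Hence $\WAMSO$ is undecidable, even without set quantifiers. So are lossy
tiling with conditions on pairs of rows, and the problem of whether an automatic
graph has arbitrarily large cliques (Section~\ref{sec-appl}).
\end{itemize}

The decidability proof builds on \cite{CKL13}. The new step is to stretch a
solution of the constraints as far as possible. After that, a universal bound can
be traded for a quantifier over finite sets of register occurrences.

Both undecidability proofs face the same obstacle. Bounds alone cannot force two
values to differ, since a sentence that compares registers only with bounds stays
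true when an unbounded monotone map is applied to all values. Any particular
encoding of a computation can therefore be squeezed until it is unreadable. Our
remedy is to make a model try \emph{all} spacings of the values. One of them is
then wide enough to be read. In a tree, the spacings can be distributed over the
branches. In a word, we list this tree in depth-first order, and use a second pair
of quantifiers to check that the stored data survive backtracking. The idea of
keeping numbers apart by placing them at different scales appears in
\cite{BPT16}. In the branching case we also use the idea, familiar from
\cite{DL09}, of simulating a faulty counter machine by matching increments with
later decrements through data values.

Our classification is complete only for branching time. For linear time we do not
settle the prefixes that contain $\forall\exists$ but not
$\forall\exists\forall\exists$ as a subsequence. We also give no complexity bound
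for the decidable prefixes.

\section{Preliminaries}

We write $\N=\{0,1,\ldots\}$ and $[a,b]$ for the set of integers from $a$ to $b$.
The prefix of length $k$ of a word $w$ is $w[:k]$.

A \emph{Kripke structure} is a directed graph without dead ends whose nodes are
labelled with sets of propositions, finitely many in total. Paths are infinite.
A \emph{$d$-tree} is a Kripke structure with node set $[1,d]^*$ and edges from $u$
to $ui$. An \emph{$\omega$-tree} is defined in the same way on $\N^*$.

Let $\sigma$ be a finite set of relation symbols of $\Zmc$. A \emph{homomorphism}
from a $\sigma$-structure $\Gmc$ to $\Zmc$ maps the elements of $\Gmc$ to integers
and preserves all relations in $\sigma$. In $\Gmc$, the symbol $=$ may denote an
arbitrary binary relation.

The logic $\WMSOB$ has first-order quantifiers, quantifiers over finite sets, and
formulas $\mathsf{B}X\,\phi$, which state that the finite sets $X$ satisfying
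$\phi$ have bounded size. By $\Bool(\MSO,\WMSOB)$ we mean the Boolean combinations
of $\MSO$-sentences and $(\WMSOB)$-sentences. We use two results from
\cite{CKL13}. The first of them rests on \cite{BT12}.

\begin{theorem}[\cite{CKL13}]\label{thm-ckl}
\begin{enumerate}[(a)]
\item Given $d$ and a sentence of $\Bool(\MSO,\WMSOB)$, one can decide whether the
sentence holds in some $d$-tree.
\item From $\sigma$ one can compute a sentence $\alpha_\sigma$ of
$\Bool(\MSO,\WMSOB)$ that holds in a countable $\sigma$-structure if and only if
this structure has a homomorphism to $\Zmc$.
\end{enumerate}
\end{theorem}

\section{$\CTL^*$ with asymptotic constraints}

We use \emph{registers} $x,y,\ldots$, which hold integers, and \emph{bounds}
$c,d,\ldots$, which range over $\N$. An \emph{atomic constraint} is an expression
$C=r(\neX^{j_1}x_1,\ldots,\neX^{j_k}x_k)$ with $r$ a relation of $\Zmc$. Its
\emph{depth} is $\max\{j_1,\ldots,j_k\}$. State formulas $\phi$ and path formulas
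$\psi$ are given in negation normal form:
\begin{align*}
\phi &::= p \mid \neg p \mid (|x|\le c) \mid (|x|>c) \mid \phi\wedge\phi \mid
          \phi\vee\phi \mid \Ex\psi \mid \All\psi\\
\psi &::= \phi \mid C \mid \neg C \mid \psi\wedge\psi \mid \psi\vee\psi \mid
          \neX\psi \mid \psi\Until\psi \mid \psi\Rel\psi
\end{align*}
A formula is evaluated, for given values of the bounds, in a Kripke structure
together with a \emph{valuation} $\gamma$ that assigns an integer $\gamma(v,x)$ to
every node $v$ and register $x$. The atom $|x|\le c$ holds at $v$ if
$|\gamma(v,x)|\le c$, and $|x|>c$ is its negation. The constraint $C$ above holds
on a path $v_0v_1\cdots$ if
$(\gamma(v_{j_1},x_1),\ldots,\gamma(v_{j_k},x_k))\in r$. All other operators have
their usual meaning. We use $\Fut$, $\Glob$, negation and implication as
abbreviations.

An \emph{asymptotic $\CTL^*$-sentence} has the form $Q_1c_1\cdots Q_kc_k\,\phi$,
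where $\phi$ is a state formula whose bounds are among $c_1,\ldots,c_k$, an
existential bound $c$ occurs only in atoms $|x|\le c$, and a universal bound $c$
occurs only in atoms $|x|>c$. The word $Q_1\cdots Q_k\in\{\exists,\forall\}^*$ is
its \emph{prefix}. The truth of $\phi$ is preserved when an existential bound is
increased or a universal bound is decreased. We refer to this as
\emph{monotonicity}. A sentence is \emph{satisfiable} if it holds at some node of
some Kripke structure with some valuation. \emph{Asymptotic $\LTL$-sentences} have
a path formula without $\Ex$ and $\All$ in place of $\phi$, and are evaluated on a
single infinite sequence of labels and register values. Our main results are:

\begin{theorem}\label{thm-ctl}
Let $\Pi\in\{\exists,\forall\}^*$. Satisfiability of asymptotic $\CTL^*$-sentences
with prefix $\Pi$ is decidable if and only if $\Pi\in\exists^*\forall^*$.
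\end{theorem}

\begin{theorem}\label{thm-ltl}
Satisfiability of asymptotic $\LTL$-sentences with prefix
$\forall\exists\forall\exists$ is undecidable, even for sentences with one
register and no atomic constraints.
\end{theorem}

For the lower bounds it is convenient to merge a pair $\forall c\,\exists d$ into
one variable. A \emph{threshold formula} $\phi(i_1,\ldots,i_k)$ is a formula in
negation normal form in which registers occur only in atoms $x\ge i_\ell$ and
$x\le i_\ell$. These atoms are not negated. Thus strict comparisons may be used in
the premise of an implication, and weak comparisons in its conclusion. Replacing
$x\ge i_\ell$ by $|x|>c_\ell$ and $x\le i_\ell$ by $|x|\le d_\ell$, and adding the
quantifiers $\forall c_1\exists d_1\cdots\forall c_k\exists d_k$, we obtain an
asymptotic sentence $\hat\phi$. The following lemma applies to branching and to
linear time.

\begin{lemma}\label{lem-threshold}
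Let $\phi(i_1,\ldots,i_k)$ be a threshold formula.
\begin{enumerate}[(a)]
\item If a structure with values in $\N$ satisfies $\phi(i_1,\ldots,i_k)$ for all
$i_1,\ldots,i_k\ge1$, then it satisfies $\hat\phi$.
\item If $\hat\phi$ is satisfiable, then some structure with values in $\N$
satisfies $\phi(i_1,\ldots,i_k)$ for all $1\le i_1\le\cdots\le i_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), answer $c_\ell$ with $d_\ell=c_\ell+1$. The matrix of $\hat\phi$ then says
$\phi(c_1+1,\ldots,c_k+1)$.

For (b), take a model of $\hat\phi$ with Skolem functions
$d_\ell(c_1,\ldots,c_\ell)$. Choose $0=e_0<e_1<\cdots$ inductively such that
$e_{i_\ell}\ge d_\ell(e_{i_1-1},\ldots,e_{i_\ell-1})$ whenever
$1\le i_1\le\cdots\le i_\ell$. By monotonicity, for $1\le i_1\le\cdots\le i_k$ the
matrix holds with $c_\ell=e_{i_\ell-1}$ and $d_\ell=e_{i_\ell}$. Now replace every
register value $g$ by the number $g'$ of indices $a\ge0$ with $e_a<|g|$. Then
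$g'\ge i$ iff $|g|>e_{i-1}$, and $g'\le i$ iff $|g|\le e_i$. \qed
\end{proof}

\section{The decidable prefixes}

The main result of this section is:

\begin{proposition}\label{prop-dec}
Satisfiability is decidable for asymptotic $\CTL^*$-sentences with a prefix in
$\exists^*\forall^*$.
\end{proposition}

We begin with some simplifications. By monotonicity we may assume that there is
one existential and one universal bound. To remove the existential bound $d$, take
fresh registers $l,u$, add the conjunct $\All\Glob(l=\neX l\wedge u=\neX u)$, and
replace $|x|\le d$ by $\All(\neg\,x<l\wedge\neg\,u<x)$. This preserves
satisfiability: in one direction put $l=-d$ and $u=d$, and in the other put
$d=\max\{|l|,|u|\}$.

Next, for $a=0$ and for every constant $a$ in the formula, take a fresh register
$z_a$ and add the conjunct $\All\Glob(z_a=a)$. Every negated atomic constraint is
now equivalent to a disjunction of unnegated ones, and we replace it accordingly.
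Finally, for every register $x$ we add the valid conjunct
\begin{equation}\label{eq-sign}
\All\Glob(x<z_0\;\vee\;x=z_0\;\vee\;z_0<x).
\end{equation}
We are left with a sentence $\forall c\,\phi$ without negated constraints. Let $V$
be its set of registers and $\sigma$ its set of relation symbols.

We abstract from the values as in \cite{CKL13}. Let $C_1,\ldots,C_n$ be the atomic
constraints of $\phi$, with depths $m_1,\ldots,m_n$. The ordinary
$\CTL^*$-formula $\phi^a$ arises from $\phi$ by replacing $C_i$ by $\neX^{m_i}p_i$
and $|x|>c$ by $b_x$, where the $p_i$ and $b_x$ are new propositions. Let $\Tmc$ be
an $\omega$-tree labelled with the propositions of $\phi$ and the $p_i$. It
determines a $\sigma$-structure $\Gmc_\Tmc$ on $\N^*\times V$. Whenever $p_i$ holds
at a node $uv$ with $|v|=m_i$, and $C_i=r(\neX^{j_1}x_1,\ldots,\neX^{j_k}x_k)$, the
relation $r$ of $\Gmc_\Tmc$ contains the tuple
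\[
\bigl((u\,v[:j_1],x_1),\ldots,(u\,v[:j_k],x_k)\bigr).
\]
There are no other tuples. For $H\subseteq\N^*\times V$ we write
$\Tmc\models\phi^a(H)$ if $\phi^a$ holds at the root when $b_x$ is made true at
exactly the nodes $u$ with $(u,x)\in H$. This property is preserved when $H$ grows.

\begin{lemma}\label{lem-abstraction}
The sentence $\forall c\,\phi$ is satisfiable if and only if there are an
$\omega$-tree $\Tmc$ and a homomorphism $h\colon\Gmc_\Tmc\to\Zmc$ such that
$\Tmc\models\phi^a(\{a : |h(a)|>c\})$ for all $c$.
\end{lemma}

\begin{proof}
Given $\Tmc$ and $h$, use $h$ as a valuation. Then $\neX^{m_i}p_i$ implies $C_i$ on
every path. As the constraints occur only positively, $\forall c\,\phi$ holds at the
root.

Conversely, let $\forall c\,\phi$ hold at a node $v$. For every node, fix one
successor, and fix a witnessing path for every subformula $\Ex\psi$ and every $c$
such that $\Ex\psi$ holds at this node. Closing $\{v\}$ under these choices gives a
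countable substructure. By induction, every subformula that held at one of its
nodes or paths still holds there. Unfold the substructure from $v$ into an
$\omega$-tree, repeating successors where there are only finitely many. Put $p_i$ at
$uw$, where $|w|=m_i$, exactly if $C_i$ holds on the paths from $u$ through $uw$.
Then $\neX^{m_i}p_i$ is equivalent to $C_i$, and the valuation is the required
homomorphism. \qed
\end{proof}

It remains to eliminate $c$. Call $\Tmc$ \emph{signed} if it satisfies the
abstractions of $\All\Glob(z_0=0)$ and of the formulas \eqref{eq-sign}. This
follows from $\Tmc\models\phi^a(H)$ for any $H$. Call $(u,x)$ \emph{negative} if the
proposition for $x<z_0$ holds at $u$. If $\Tmc$ is signed, then every homomorphism
$h\colon\Gmc_\Tmc\to\Zmc$ satisfies $h(a)<0$ exactly for the negative elements $a$.

Let $\sqsubseteq$ be the least preorder on $\Gmc_\Tmc$ such that $a\sqsubseteq b$ in
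each of the following cases:
\begin{itemize}
\item $(a,b)$ or $(b,a)$ belongs to the relation $=$,
\item $(a,b)$ belongs to $<$ and $a$ is not negative,
\item $(b,a)$ belongs to $<$ and $a$ is negative.
\end{itemize}
For signed $\Tmc$, $a\sqsubseteq b$ implies $|h(a)|\le|h(b)|$ for every homomorphism
$h$. Let $K$ be the set of elements that belong to one of the relations $=_a$. For a
set $F$ of elements let
\[
\down F=\{a : a\sqsubseteq b\text{ for some }b\in F\cup K\}.
\]
Every homomorphism is bounded on $\down F$ when $F$ is finite. The next lemma
provides a homomorphism that is bounded on no other sets than the subsets of these.

\begin{lemma}\label{lem-stretch}
If $\Tmc$ is signed and $\Gmc_\Tmc$ has a homomorphism to $\Zmc$, then it has a
homomorphism $g$ such that for every $c$ there is a finite set $F$ with
$\{a : |g(a)|\le c\}\subseteq\down F$.
\end{lemma}

\begin{proof}
Let $h$ be a homomorphism and let $a_1,a_2,\ldots$ enumerate the elements. Let
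$\lambda(a)$ be the least $n\ge0$ with $a\in\down\{a_1,\ldots,a_n\}$. Then
$a\sqsubseteq b$ implies $\lambda(a)\le\lambda(b)$, and $\lambda$ vanishes on $K$.
With $\delta\ge1$ the product of all moduli in $\sigma$, put
\[
g(a)=\begin{cases}h(a)-\delta\lambda(a)&\text{if $a$ is negative,}\\
h(a)+\delta\lambda(a)&\text{otherwise.}\end{cases}
\]
Constants and congruences are preserved. Two elements related by $=$ have the same
sign and the same value of $\lambda$, so $=$ is preserved. Let $(a,b)$ belong to $<$.
If $a$ is not negative, then neither is $b$, and $\lambda(a)\le\lambda(b)$. If $b$ is
negative, then so is $a$, and $\lambda(b)\le\lambda(a)$. In the remaining case
$g(a)<0\le g(b)$. In all cases $g(a)<g(b)$. Finally $|g(a)|\ge\lambda(a)$, so we can
take $F=\{a_1,\ldots,a_c\}$. \qed
\end{proof}

\noindent{\em Proof of Prop.~\ref{prop-dec}.}
We claim that $\forall c\,\phi$ is satisfiable if and only if some $\omega$-tree
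$\Tmc$ satisfies:
\begin{enumerate}[(i)]
\item $\Gmc_\Tmc$ has a homomorphism to $\Zmc$, and
\item $\Tmc\models\phi^a\bigl((\N^*\times V)\setminus\down F\bigr)$ for every finite
set $F$.
\end{enumerate}
Let $\Tmc$ and $h$ be as in Lemma~\ref{lem-abstraction}. Given $F$, choose $c$ such
that $|h|\le c$ on $\down F$. Then $\{a : |h(a)|>c\}$ is contained in the complement
of $\down F$, and (ii) follows. Conversely, assume (i) and (ii), and take $g$ from
Lemma~\ref{lem-stretch}. For every $c$, the set $\{a : |g(a)|>c\}$ contains the
complement of $\down F$ for some finite $F$. So $\Tmc$ and $g$ satisfy the condition
of Lemma~\ref{lem-abstraction}.

Let $V=\{x_1,\ldots,x_m\}$. We encode $\Tmc$ in an $(m+2)$-tree in which
propositions record the last letter of each node. The node $i_1\cdots i_k$ is
represented by $2^{i_1}1\cdots2^{i_k}1$, and the element $(u,x_j)$ by child $j+2$ of
the representative of $u$. The set of representatives and the edge relation of $\Tmc$
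are definable both in $\MSO$ and in $\WMSO$. Hence so are the universe and the
relations of $\Gmc_\Tmc$. Substituting these definitions into $\alpha_\sigma$ from
Thm.~\ref{thm-ckl}(b) expresses (i) in $\Bool(\MSO,\WMSOB)$. Condition (ii) is
expressible in $\MSO$, because $\CTL^*$ translates into $\MSO$, the relation
$\sqsubseteq$ is a transitive closure, and finiteness is $\MSO$-definable in finitely
branching trees. Now apply Thm.~\ref{thm-ckl}(a). \qed

\section{Undecidability for branching time}

Every prefix outside $\exists^*\forall^*$ has a universal quantifier before an
existential one, and unused quantifiers do no harm. So the following result completes
the proof of Thm.~\ref{thm-ctl}.

\begin{proposition}\label{prop-branching}
Satisfiability of asymptotic $\CTL^*$-sentences with prefix $\forall\exists$ is
undecidable, even without atomic constraints.
\end{proposition}

A \emph{weak counter machine} is a finite graph with an initial state $q_0$ and a
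final state $q_f$ whose edges carry operations $\inc_k$, $\dec_k$, $\zero_k$ or
$\nop$. The test $\zero_k$ is enabled only if counter $k$ is $0$. The operation
$\dec_k$ is always enabled and changes the value $v$ of counter $k$ to
$\max\{v-1,0\}$. The machine is \emph{total} if for every $d$ it can reach $q_f$ from
$q_0$ when counter $1$ initially holds $d$ and all other counters hold $0$.

\begin{lemma}\label{lem-total}
It is undecidable whether a weak counter machine is total.
\end{lemma}

\begin{proof}
It is undecidable whether a Petri net with reset arcs has finitely many reachable
markings \cite{DFS98}. Turn such a net into a machine $\mathcal{V}$ with increments,
decrements that block at $0$, resets and $\nop$. It starts in a state $q_I$ with all
counters $0$, creates the initial marking, and fires transitions of the net. At any
time between two firings it may stop, move tokens one by one into an extra counter
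$1$, and enter a state $q_F$. The net has infinitely many reachable markings if and
only if $\mathcal{V}$ reaches $q_F$ with arbitrarily large values of counter $1$.

Reverse all edges of $\mathcal{V}$, exchange increments and decrements, and replace
resets by zero tests. Read the result as a weak counter machine. Consider an operation
of $\mathcal{V}$ and a vector $u$. The reversed operation is enabled at $u$ exactly if
the original one can produce a vector $\ge u$. It then returns the least vector from
which this is possible. By induction on the length of a path, the reversed machine
leads from $(q,u)$ to $(q_I,0)$ if and only if $\mathcal{V}$ reaches $q$ with a vector
$\ge u$. Put $q_0=q_F$, and add a path from $q_I$ to a new state $q_f$ that tests all
counters for zero. \qed
\end{proof}

Fix a weak counter machine. Add a $\nop$-loop at $q_f$, and add a new state $\load$
with an $\inc_1$-loop and a $\nop$-edge to $q_0$. We consider Kripke structures in
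which every node carries a state, an operation, a colour from $\{0,1\}$ and two
registers $x,y$. A node is called an increment, a decrement or a zero test according
to its operation. On a path from the root, an increment \emph{owns} the number $i$ if
it has $y>i$ and all earlier increments have $y<i$. Let $\phi(i)$ state the following.

\begin{enumerate}[(B1)]
\item The root has state $\load$ and operation $\nop$. If a node with state $q$ has a
successor with state $q'$ and operation $o$, then $(q,o,q')$ is an edge of the machine.
Every node with state $\load$ has successors with states $\load$ and $q_0$. On every
path the colours of the increments alternate.
\item Every path stays in $\load$ forever or reaches $q_f$.
\item If a node has an increment among its successors, then it has one with $y\ge i$.
\item On every path, if an increment owns $i$, then every later decrement with $x<i<y$
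has the colour of this increment.
\item On every path, if an $\inc_k$ owns $i$, then between it and every later $\zero_k$
there is a $\dec_k$ with $x\le i\le y$.
\end{enumerate}
This is a threshold formula. For instance, with $\inc=\bigvee_k\inc_k$, condition (B5)
for counter $k$ is
\[
\All\neg\Bigl((\inc\to y<i)\Until\bigl(\inc_k\wedge y>i\wedge
\neX((\dec_k\to x>i\vee y<i)\Until\zero_k)\bigr)\Bigr).
\]
Prop.~\ref{prop-branching} follows from Lemma~\ref{lem-total} and the next lemma.

\begin{lemma}
The sentence $\hat\phi$ is satisfiable if and only if the machine is total.
\end{lemma}

\begin{proof}
Suppose that the machine is total, and fix a run to $q_f$ for every $d$. We build a
tree. A branch takes the loop at $\load$ forever, or takes it $d$ times, follows the run
for $d$, and then stays in $q_f$. At every increment the tree branches over all values
$y>y'$, where $y'$ is the value of $y$ at the previous increment, or $0$ if there is
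none. The colours of increments alternate. We think of this increment as putting the
open interval $(y',y)$, with its colour, on the counter. A decrement of a nonzero counter
removes one of its intervals, displays the end points in $x$ and $y$, and takes the colour
of the interval. All other register values are $0$.

Conditions (B1)--(B3) are clear. The intervals created on a branch are disjoint, and an
increment owns $i\ge1$ only if its interval contains $i$. This gives (B4). It also gives
(B5), because the interval must be removed before a zero test of its counter. By
Lemma~\ref{lem-threshold}(a), $\hat\phi$ is satisfiable.

Conversely, by Lemma~\ref{lem-threshold}(b) we may take a structure with values in $\N$
that satisfies $\phi(i)$ for all $i\ge1$. Given $d$, we choose a path. It takes the loop
at $\load$ exactly $d$ times and then moves to $q_0$. From there on it moves to an
increment whenever there is one among the successors, and to an arbitrary successor
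otherwise. Put $y_0=0$. By (B3), we can choose the $a$-th increment on the path so that
its value $y_a$ of $y$ is at least $y_{a-1}+4$. It then owns $i_a-1$, $i_a$ and $i_a+1$,
where $i_a=y_{a-1}+2$. By (B2) the path reaches $q_f$. We have to show that all its zero
tests are enabled.

Say that a decrement \emph{serves} the $a$-th increment if it comes later and has
$x\le i_a\le y$. Suppose that one decrement serves the $a$-th and the $b$-th increment,
where $a<b$. Then it comes after increment $a+1$ and satisfies
\[
x<i_a+1<i_{a+1}-1<y.
\]
By (B4) it has the colours of both increment $a$ and increment $a+1$, contradicting (B1).
So each decrement serves at most one increment.

Now consider a test $\zero_k$ on the path. By (B5), each earlier $\inc_k$ is served by a
$\dec_k$ before the test. Hence every suffix of the sequence of operations before the test
contains at least as many $\dec_k$ as $\inc_k$. The value of a weak counter that starts at
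$0$ is the maximum, over all suffixes including the empty one, of the number of increments
minus the number of decrements. So counter $k$ is $0$ at the test. \qed
\end{proof}

\section{Undecidability for linear time}

In this section we prove Thm.~\ref{thm-ltl}. We fix a deterministic Minsky machine $\Mmc$
with counters $1$ and $2$, both initially $0$. Its next step is determined by its state and
by which counters are zero. Whether $\Mmc$ reaches its halting state is undecidable
\cite{Min67}. We define finite objects called $n$-traces, and the main technical result of
this section is:

\begin{proposition}\label{prop-trace}
The machine $\Mmc$ does not halt if and only if there is an $n$-trace for every $n\ge1$.
\end{proposition}

The intention is as follows. Each configuration of $\Mmc$ is given an interval of numbers
as its address, and consecutive configurations get adjacent intervals. A counter is stored
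as a linked list: a configuration in which the counter is positive holds the address of an
earlier configuration in which it was smaller by one. Addresses can be copied only up to an
error of $1$, so short intervals are useless. A trace therefore has to run through all ways
of choosing the intervals.

A \emph{record} consists of
\begin{itemize}
\item a state of $\Mmc$ and a bit that declares the record \emph{open} or not,
\item two numbers $x,y\in[0,n+1]$, its address, and
\item for $k=1,2$ an \emph{entry} $(b_k;x_k,y_k)$ with a flag $b_k\in\{0,1\}$ and
$x_k,y_k\in[0,n+1]$.
\end{itemize}
The \emph{step} of a record is the step that $\Mmc$ takes from its state if exactly the
counters with flag $0$ are zero. In a sequence of records, $x(t)$ denotes the number $x$ in
the record at position $t$, and similarly for the other fields. For $u,v\in[0,n+1]$ we write
$u\approx v$ if $|u-v|\le1$. Equivalently,
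\begin{equation}\label{eq-approx}
(u<j\to v\le j)\wedge(v<j\to u\le j)\qquad\text{for all }j\in[1,n].
\end{equation}
Two entries are \emph{close} if they have the same flag and their corresponding numbers are
related by $\approx$.

An \emph{$n$-trace} is a finite nonempty sequence of records that satisfies the following
rules for all $i,j\in[1,n]$, all positions $s,t$, and $k=1,2$.
\begin{enumerate}[(T1)]
\item The first record has the initial state, both flags $0$, $x\le j$ and $y\ge j$. No
record has the halting state.
\item If $y(t)<i$, then $t$ is open.
\item If $t$ is open, then position $t+1$ exists, $x(t+1)\approx y(t)$, $y(t+1)\ge j$, and
the state at $t+1$ is the one entered by the step of $t$. If this step increments counter $k$,
then entry $k$ at $t+1$ is close to $(1;x(t),y(t))$. If it leaves counter $k$ unchanged, then
entry $k$ at $t+1$ is close to entry $k$ at $t$.
\item Suppose that $t$ is open, its step decrements counter $k$, and $x_k(t)<i<y_k(t)$. If
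$s<t$, $x(s)<i$, and $x(r)>i$ for all $r\in[s+1,t]$, then entry $k$ at $t+1$ is close to entry
$k$ at $s$.
\item Suppose that $x(s)<i<y(s)$. Then some position after $s$ has $x\le i$. Moreover, if
$y(s)>j$, $t>s$, and $x(r)>i$ for all $r\in[s+1,t-1]$, then $y(t)\ge j$.
\item If $s<t$, $x(s)<i$, $x(t)<i$, and $y(r)>i$ for all $r\in[s,t]$, then $s$ and $t$ have the
same state and close entries, and $x(s)\approx x(t)$.
\end{enumerate}
Rules (T3) and (T4) execute a step, (T5) drives the enumeration, and (T6) restores the data
after backtracking.

For the linked lists we use the following notation. If counter $k$ is positive after $\ell$
steps of $\Mmc$, we define a time $\pi_k(\ell)<\ell$ at which it was smaller by one. Otherwise
$\pi_k(\ell)$ is undefined. We put
\[
\pi_k(\ell+1)=\begin{cases}
\ell&\text{if step $\ell+1$ increments counter $k$,}\\
\pi_k(\ell)&\text{if it leaves counter $k$ unchanged,}\\
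\pi_k(\pi_k(\ell))&\text{if it decrements counter $k$.}
\end{cases}
\]
An immediate induction shows that $\pi_k$ has the stated properties.

\begin{lemma}\label{lem-honest}
If $\Mmc$ does not halt, then there is an $n$-trace for every $n\ge1$.
\end{lemma}

\begin{proof}
Consider the forest of all sequences $(g_0,\ldots,g_\ell)$ with $0<g_0<\cdots<g_\ell\le n+1$,
ordered by extension. Such a node has depth $\ell$. Its record has $x=g_{\ell-1}$, where
$g_{-1}=0$, and $y=g_\ell$. It is open if $y\le n$, that is, if the node has children. Its state
is that of $\Mmc$ after $\ell$ steps. Entry $k$ is $(1;g_{a-1},g_a)$ if $a=\pi_k(\ell)$ is
defined, and $(0;0,0)$ otherwise. We regard the roots as siblings. Note that siblings have the
same state, the same entries and the same $x$, and that every proper descendant of a node $s$
has $y>x\ge y(s)$.

List the records in preorder, visiting siblings in order of \emph{decreasing} $y$. The first root
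has address $(0,n+1)$, and an open node $t$ is followed by its child with address $(y(t),n+1)$.
This gives (T1)--(T3).

For (T4), let $t$ have depth $\ell$, and let $s'$ be its ancestor of depth $\pi_k(\ell)$. Then
$x(s')<i<y(s')$. All positions in $[s'+1,t]$ are proper descendants of $s'$, so they have $x>i$.
Hence $s=s'$. Since $\pi_k(\ell+1)=\pi_k(\pi_k(\ell))$, entry $k$ at $t+1$ equals entry $k$ at $s$.

For (T5), the premise gives $y(s)\ge x(s)+2$. So $s$ has a next sibling $s'$, with $x(s')=x(s)<i$
and $y(s')=y(s)-1$. This proves the first part. In the second part we must have $t\le s'$. Thus
$t$ is a proper descendant of $s$ or equals $s'$, and $y(t)\ge y(s)-1\ge j$.

For (T6), we have $x(s)<i<y(s)$, so a later sibling $s'$ of $s$ has $y(s')=i$. It follows that
$t<s'$. Every position between $s$ and $s'$ is a sibling of $s$, or a proper descendant of $s$ or
of a sibling with $y>i$. These descendants have $x>i$. Therefore $t$ is a sibling of $s$. \qed
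\end{proof}

For the converse we cannot assume that a trace has this tree shape. The next lemma extracts what
is needed: a long address can be shortened to a prescribed length without harming the other data.

\begin{lemma}\label{lem-sweep}
Let $f$ be a position of an $n$-trace with $y(f)\ge n$, and let $x(f)+4\le e<n$. Then there is a
position $t>f$ such that
\begin{enumerate}[(a)]
\item $y(t)=e$,
\item $f$ and $t$ have the same state and close entries, and $x(t)\approx x(f)$,
\item $x(r)\ge x(f)-1$ for all $r\in[f,t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $i=x(f)+2$, so that $i+1<e$. Call a position $t\ge f$ \emph{good} if $x(t)<i$ and $y(r)\ge e$
for all $r\in[f,t]$. The position $f$ is good. Let $t$ be the last good position.

Suppose that $y(t)>e$. Then $x(t)<i<y(t)$, so by (T5) there is a first position $t'>t$ with
$x(t')\le i$. The second part of (T5), with $j=e$, shows that $y(r)\ge e$ for all $r\in[t+1,t']$.
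Hence all positions in $[f,t']$ have $y>i+1$, while $x(f)<i+1$ and $x(t')<i+1$. Rule (T6) with
threshold $i+1$ yields $x(t')\le x(f)+1<i$. So $t'$ is good, a contradiction. This proves (a), and
$t>f$ because $y(f)>e$.

Rule (T6) with threshold $i+1$ applies to $f$ and every $r\in[f+1,t]$ with $x(r)\le i$. For $r=t$
it gives (b). It also gives (c), since the remaining positions have $x(r)>i>x(f)$. \qed
\end{proof}

\begin{lemma}\label{lem-sound}
Suppose that $\Mmc$ halts after $m$ steps. Let $D=4m+6$ and $n=(m+1)D+1$. Then there is no
$n$-trace.
\end{lemma}

\begin{proof}
Suppose that there is one. We choose positions $f_0<t_0<f_1<t_1<\cdots<f_m<t_m$ such that
$y(f_\ell)\ge n$ and $|x(f_\ell)-\ell D|\le1$. Let $f_0$ be the first position, which is suitable
by (T1). Given $f_\ell$, let $t_\ell$ be the position provided by Lemma~\ref{lem-sweep} for
$e=(\ell+1)D$. As $y(t_\ell)<n$, it is open by (T2). By (T3), $f_{\ell+1}=t_\ell+1$ is suitable.
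Lemma~\ref{lem-sweep} gives
\begin{equation}\label{eq-blocks}
|x(t_\ell)-\ell D|\le2,\qquad y(t_\ell)=(\ell+1)D,\qquad
x(r)\ge\ell D-2\ \text{ for }r\in[f_\ell,t_\ell].
\end{equation}
We show by induction on $\ell\le m$ that the following holds.
\begin{quote}
The state at $t_\ell$ is that of $\Mmc$ after $\ell$ steps. Flag $k$ at $t_\ell$ is $1$ exactly if
$a=\pi_k(\ell)$ is defined, and in this case
\[
|x_k(t_\ell)-aD|\le2\ell+2\quad\text{and}\quad|y_k(t_\ell)-(a+1)D|\le2\ell+2.
\]
\end{quote}
For $\ell=0$ this follows from (T1) and Lemma~\ref{lem-sweep}(b). Assume that it holds up to
$\ell<m$. Then the step of $t_\ell$ is step $\ell+1$ of $\Mmc$. By (T3) and
Lemma~\ref{lem-sweep}(b), the state at $t_{\ell+1}$ is correct. The entries at $t_{\ell+1}$ are
close to those at $f_{\ell+1}$. For entry $k$ there are three cases.

\smallskip\noindent
{\em Case 1.} The step increments counter $k$. Then $\pi_k(\ell+1)=\ell$. By (T3), entry $k$ at
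$f_{\ell+1}$ is close to $(1;x(t_\ell),y(t_\ell))$. By \eqref{eq-blocks}, the error at $t_{\ell+1}$
is at most $4\le2(\ell+1)+2$.

\smallskip\noindent
{\em Case 2.} The step leaves counter $k$ unchanged. By (T3), the flag is kept and the error grows
by at most $2$.

\smallskip\noindent
{\em Case 3.} The step decrements counter $k$. Then $a=\pi_k(\ell)<\ell$ is defined. Let
$i=aD+2m+3$ be the midpoint of $[aD,(a+1)D]$. The induction hypothesis gives
$x_k(t_\ell)<i<y_k(t_\ell)$. By \eqref{eq-blocks}, $x(t_a)\le aD+2<i$. Every $r\in[t_a+1,t_\ell]$
lies in a block $[f_b,t_b]$ with $b>a$, and therefore $x(r)\ge(a+1)D-2>i$. So (T4) applies with
$s=t_a$ and $t=t_\ell$, and entry $k$ at $f_{\ell+1}$ is close to entry $k$ at $t_a$. Since
$\pi_k(\ell+1)=\pi_k(a)$, the induction hypothesis for $a$ shows that the flag at $t_{\ell+1}$ is
correct and that the error is at most $2a+4\le2(\ell+1)+2$.

\smallskip\noindent
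Thus $t_m$ has the halting state, which contradicts (T1). \qed
\end{proof}

Lemmas~\ref{lem-honest} and~\ref{lem-sound} prove Prop.~\ref{prop-trace}.

\medskip\noindent{\em Proof of Thm.~\ref{thm-ltl}.}
We first use six registers $x,y,x_1,y_1,x_2,y_2$. An infinite word consists of records and
separators $\$$. States, flags and the open bit are encoded by propositions. A \emph{block} is
the sequence of records between two consecutive separators.

After expanding $\approx$ by \eqref{eq-approx}, each rule mentions only the thresholds $i$ and $j$.
It has strict comparisons in its premises and weak comparisons in its conclusion. Hence a violation
of a rule within a block is described by an $\LTL$-formula in which registers occur only in
unnegated strict comparisons with $i$ and $j$. The formula is evaluated at the earliest position
that the rule mentions. For example, let us understand that every comparison includes the conjunct
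$\neg\$$. The two parts of (T5) are violated at $s$ if
\begin{gather*}
x<i\wedge y>i\wedge\neX(x>i\Until\$),\\
x<i\wedge y>i\wedge y>j\wedge\neX(x>i\Until y<j),
\end{gather*}
respectively. Typical disjuncts for (T6) and (T4) are
\begin{gather*}
x<i\wedge x_1<j\wedge\bigl(y>i\Until(y>i\wedge x<i\wedge x_1>j)\bigr),\\
x<i\wedge x_1<j\wedge\neX\bigl(x>i\Until
 (x>i\wedge\theta\wedge x_1<i\wedge y_1>i\wedge\neX\,x_1>j)\bigr),
\end{gather*}
where $\theta$ says that the record is open and its step decrements counter $1$. Rules (T1)--(T3)
involve at most two adjacent positions, if we check the first record of a block from the preceding
separator. We also count an empty block and a malformed label as violations. Let $\nu(i,j)$ be the
disjunction of all these formulas. Then
\[
\phi(i,j)=\Glob\Fut\,\$\;\wedge\;\Fut\Glob\bigl(\neg\nu(i,j)\wedge\neg\nu(j,i)\bigr)
\]
is a threshold formula, and $\hat\phi$ has the prefix $\forall\exists\forall\exists$.

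If there is an $n$-trace $w_n$ for every $n$, then $\$w_1\$w_2\$\cdots$ satisfies $\phi(i,j)$ for
all $i,j\ge1$, since $w_n$ contains no violation once $n\ge i,j$. So $\hat\phi$ is satisfiable by
Lemma~\ref{lem-threshold}(a).

Conversely, let $\hat\phi$ be satisfiable. By Lemma~\ref{lem-threshold}(b), some word with values in
$\N$ satisfies $\phi(i,j)$ for all $1\le i\le j$. Given $n$, take a block that is late enough for the
finitely many pairs with $j\le n$. It obeys all rules for all $i,j\in[1,n]$. Lowering every value
above $n+1$ to $n+1$ changes no comparison with these thresholds and gives an $n$-trace. By
Prop.~\ref{prop-trace}, $\hat\phi$ is satisfiable if and only if $\Mmc$ does not halt.

Finally, one register suffices. Spread every position over six consecutive ones, which carry the six
values and are numbered by propositions. Replace $\neX$ by $\neX^6$, relativize the other temporal
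operators to the first position of each group, and precede an atom about the $\ell$-th register by
$\neX^{\ell-1}$. \qed

\section{Applications and open problems}\label{sec-appl}

The logic $\AMSO$ of \cite{BCC14} is interpreted over infinite words in which every position $p$ has
a weight $f(p)\in\N$. It extends $\MSO$ by quantifiers over numbers $c$ and atoms $f(p)\le c$. An
existentially quantified number may be used only as an upper bound on weights, and a universally
quantified number only as a lower bound. In $\WAMSO$, set quantifiers range over finite sets. Since
$\LTL$ translates into first-order logic, Thm.~\ref{thm-ltl} gives:

\begin{corollary}
Satisfiability for $\WAMSO$, and hence for $\AMSO$, is undecidable. This holds for sentences that
consist of four number quantifiers followed by a first-order formula.
\end{corollary}

The same holds when numbers measure time instead of data. Parametric $\LTL$ \cite{AELP01} has
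operators $\Fut_{\le d}$ and $\Glob_{\le c}$. Represent a position with value $g$ by a position marked
with a proposition $p$, followed by $g$ unmarked ones. Then $g\le d$ becomes $\neX\Fut_{\le d}\,p$, and
$g>c$ becomes $\neX\Glob_{\le c}\neg p$. So satisfiability of parametric $\LTL$-formulas under a prefix
$\forall c_1\exists d_1\forall c_2\exists d_2$ is undecidable.

Prop.~\ref{prop-trace} also has consequences that mention no logic. A \emph{picture} is a nonempty
matrix over a finite alphabet $\Gamma$. We consider the following form of the lossy tiling problem of
\cite{BCC14}. The input consists of a regular language $K\subseteq\Gamma^*$ that is closed under
deleting letters, and a regular language $L\subseteq(\Gamma\times\Gamma)^*$. A picture is \emph{valid}
if all its columns belong to $K$ and, for all $i<j$, rows $i$ and $j$ read in parallel form a word of
$L$. The question is whether there are valid pictures of every height. A graph is \emph{automatic} if
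its vertices form a regular language and its edge relation is recognized by a finite automaton that
reads two words in parallel.

\begin{corollary}\label{cor-tiling}
The following problems are $\Pi^0_1$-complete:
\begin{enumerate}[(a)]
\item the lossy tiling problem above,
\item deciding whether a given automatic graph has arbitrarily large finite cliques.
\end{enumerate}
\end{corollary}

\begin{proof}
For a fixed height or clique size, each question amounts to nonemptiness of a regular language. So both
problems are in $\Pi^0_1$. For hardness we reduce from non-halting.

(a) Write a record as six columns, one for each of its numbers. In row $i$, the column of a number $g$
shows a label $\lambda$ and the outcome $>$, $=$ or $<$ of comparing $g$ with $i$. The label contains
the name of the field and the state, flags and open bit of the record. Let
\[
K=\bigcup_\lambda\;(\lambda,>)^*\,\{(\lambda,=),\varepsilon\}\,(\lambda,<)^*.
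\]
Let $L$ consist of the pairs of rows that spell a sequence of records and show no violation of
(T1)--(T6), whichever of the two rows is used for $i$ and whichever for $j$. This language is regular.
Every $n$-trace yields a valid picture of height $n$.

Conversely, take a valid picture of height $n\ge2$. Assign to each column the number $g$ of its entries
that do not show $<$. If $g<i$, then row $i$ shows $<$, and if $g>i$, then row $i$ shows $>$. Violations
are witnessed by strict comparisons only, so a violation in the resulting sequence of records would be
visible in the picture. Hence the sequence is an $n$-trace. Lemmas~\ref{lem-honest} and~\ref{lem-sound}
complete the reduction.

(b) Take the words over $\Gamma$ as vertices. Join two distinct words if, in one of the two orders, they
form a valid picture of height $2$. The rows obtained from the trace of Lemma~\ref{lem-honest} are
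pairwise distinct, because every $i\in[1,n]$ occurs as a value of $y$. So they form a clique of size $n$.
Conversely, order the three outcomes as $>$, $=$, $<$. The words of a clique have the same labels and are
linearly ordered position by position, and no two of them show $=$ at the same position. Listed in this
order, they form a valid picture. \qed
\end{proof}

Part (b) contrasts with the existence of an \emph{infinite} clique, which is decidable for automatic
graphs \cite{Rub08,KL10}.

The main question left open concerns linear time. An asymptotic $\LTL$-sentence with matrix $\psi$ is
satisfiable if and only if the $\CTL^*$-sentence with the same quantifiers and matrix $\All\psi$ is. So
Prop.~\ref{prop-dec} covers the prefixes in $\exists^*\forall^*$ for $\LTL$ too. We do not know whether
the prefix $\forall\exists$ is decidable. This case is close to the universality problem for the
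$\omega$BS-automata of Boja\'nczyk and Colcombet \cite{BC06}. Our proof does not reach it, since (T4) and
(T6) use one threshold to find a record and a second one to compare its contents. It would also be
interesting to know whether the $2\mathsf{EXPTIME}$ bound of \cite{DQ25} extends to the prefixes in
$\exists^*\forall^*$.

\end{document}
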